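\documentclass[a4paper,UKenglish]{lipics-v2021}

\nolinenumbers
\hideLIPIcs
\title{Weighted Ancestors in Suffix Trees via Heavy Weiner Links}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Pattern matching}
\keywords{suffix tree, weighted ancestor, Weiner link, level ancestor}

\newcommand\Oh{\mathcal{O}}
\newcommand\str{\mathsf{str}}
\newcommand\loc{\mathsf{loc}}
\newcommand\key{\mathsf{key}}
\newcommand\rank{\mathsf{rank}}
\newcommand\mask{\mathsf{mask}}

\begin{document}

\maketitle

\begin{abstract}
A weighted ancestor query in the suffix tree of a string $s$ of length $n$ asks where a given substring $s[p..q]$ ends in the tree. Belazzougui, Kosolobov, Puglisi, and Raman (CPM 2021) proved that $\Oh(n)$ preprocessing time and space suffice to answer such queries in constant time. We give a short proof of their theorem. Call a substring \emph{light} if deleting its first letter at least doubles its number of occurrences. There are fewer than $2n$ light substrings, so their positions in the tree can be stored. Any other substring is reached from its longest light suffix by following Weiner links in one fixed forest. A query therefore consists of one search in a set of $\Oh(\log n)$ integers and one unweighted level ancestor query.
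\end{abstract}

\section{Introduction}
\label{sec:intro}

Algorithms on suffix trees often need to pass from a substring $s[p..q]$, given by its endpoints, to its \emph{locus}: the highest node whose string begins with $s[p..q]$. The locus identifies all occurrences of the substring. It is needed, for example, in substring hashing and cross-document pattern matching; see~\cite[Sect.~1]{GLN} for these and other applications.

Finding the locus is an instance of the \emph{weighted ancestor problem} of Farach and Muthukrishnan~\cite{FM}. The nodes of a tree carry weights that grow away from the root, and one asks for the highest ancestor of a given node whose weight reaches a given threshold. For $n$ nodes with weights in $[0..n]$, linear space allows $\Oh(\log\log n)$ query time~\cite{ALLS,FM}. In arbitrary trees this cannot be improved even with $\Oh(n\,\mathrm{polylog}\,n)$ space, because of the lower bound for predecessor search~\cite{PT06} (see~\cite[Appendix~A]{GLN}).

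Suffix trees weighted by string depth escape this bound. Gawrychowski, Lewenstein, and Nicholson~\cite{GLN} used periodicity to obtain constant query time in linear space, but gave no efficient construction. Belazzougui, Kosolobov, Puglisi, and Raman~\cite{BKPR} achieved linear construction time, and theirs is the only proof of this result that we know. It rests on the $\Oh(n\log n)$ bound for the sum of irreducible LCP values~\cite{KMP}. It reduces a query to counting in bit arrays and to a geometric predecessor problem. The latter is solved by sharing search structures between the heavy paths of isomorphic subtrees of auxiliary trees, which takes a delicate case analysis.

The proof below needs none of these steps. We read the query from right to left. When a letter is prepended, the locus moves along a Weiner link~\cite{Weiner}, and the number of occurrences does not increase. At most one link out of each node retains more than half of the occurrences, and these \emph{heavy} links form a forest. All but $\log n$ steps of the reading follow heavy links. We jump to the last step that does not, look up the locus reached by that step, and perform all remaining steps at once. Each of them consumes exactly one letter, so an \emph{unweighted} level ancestor query suffices.

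Several ingredients have earlier sources. Heavy and light edges go back to Sleator and Tarjan~\cite{ST}. Bille et al.~\cite{BLRSSW} arranged the heavy edges of a directed acyclic graph into a forest, and Belazzougui and Cunial~\cite{BC} applied this to the compact suffix automaton to support suffix tree operations in logarithmic time. Heavy paths in suffix automata are also folklore in programming contests. Occurrence counts are tracked along suffix links in~\cite{GLN}, and Kucherov and Nekrich~\cite{KN} connect centroid paths by generalized Weiner links for real-time indexing. The halving argument in the suffix tree of the reversed string also underlies the bound of~\cite{KMP}. Our contribution is the reduction of locus queries to the last light step and one level ancestor query.

Section~\ref{sec:prelim} states the theorem and the standard tools that we use. Section~\ref{sec:light} computes the loci of light substrings. Section~\ref{sec:heavy} reduces an arbitrary substring to its longest light suffix, and Section~\ref{sec:shallow} shows how to find that suffix. We close with some remarks in Section~\ref{sec:conclusion}.

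\section{Basic Data Structures}
\label{sec:prelim}

We work in the setting of~\cite{BKPR}. The input is a string $s = s[0..n{-}1]$ and its suffix tree $T$, with children in lexicographical order. The last letter of $s$ is a unique smallest letter $\$$, and we assume $n \ge 2$. The model is the word-RAM with $\Theta(\log n)$-bit words, and logarithms are binary. Since longer words can be simulated at a constant-factor cost, we treat any $\Oh(\log n)$-bit integer as one word. Every node counts as its own ancestor.

The string spelled from the root of $T$ to a node $v$ is denoted by $\str(v)$. The leaf with string $s[p..n{-}1]$ is called \emph{leaf $p$}. For a substring $w$ of $s$, let $\loc(w)$ be the highest node $v$ such that $w$ is a prefix of $\str(v)$. Let $f(w)$ be the number of \emph{occurrences} of $w$, that is, of positions $p \in [0..n{-}1]$ such that $w$ is a prefix of $s[p..n{-}1]$. The empty string $\varepsilon$ has $f(\varepsilon) = n$, and its locus is the root.

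The occurrences of $w$ are exactly the leaves below $\loc(w)$. Every internal node has at least two children, so $\loc(w)$ is the lowest common ancestor of the leftmost and the rightmost of these leaves. In particular, substrings with the same occurrences have the same locus. We write $f(v) = f(\str(v))$ for the number of leaves below a node $v$.

\begin{theorem}[Belazzougui et al.~\cite{BKPR}]
\label{thm:main}
Given $s$ and $T$, one can build in $\Oh(n)$ time a data structure of $\Oh(n)$ words that returns $\loc(s[p..q])$ in $\Oh(1)$ time, for any $0 \le p \le q < n$. All bounds are deterministic and hold in the worst case.
\end{theorem}

This covers weighted ancestor queries from any node $v$ with a threshold $\ell \in [1..|\str(v)|]$: the answer is $\loc(s[p..p{+}\ell{-}1])$, where $p$ is a precomputed leaf below $v$.

The proof uses only the following published results, all of which are deterministic.

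\begin{lemma}[see \cite{Farach}]
\label{lem:st}
The suffix tree of a string of length $\Oh(n)$ over the alphabet $[0..n]$ can be built in $\Oh(n)$ time.
\end{lemma}

\begin{lemma}[see \cite{BF00,BF04,BV}]
\label{lem:la}
After linear-time preprocessing of a rooted tree, the lowest common ancestor of two nodes and the ancestor $k$ edges above a node (a \emph{level ancestor}) can be found in $\Oh(1)$ time.
\end{lemma}

\begin{lemma}[see \cite{FW,PT14}]
\label{lem:fusion}
For a set $S$ of $\Oh(\log n)$ one-word integers, one can build in $\Oh(|S|)$ time and space a structure that returns $\rank(k) = |\{k' \in S \colon k' < k\}|$ in $\Oh(1)$ time. The highest set bit of a word can also be found in $\Oh(1)$ time. Both claims assume a one-time $o(n)$ precomputation that is independent of $S$.
\end{lemma}

\section{Queries at Light Substrings}
\label{sec:light}

Consider a substring $cw$ of $s$, where $c$ is a letter. We call it \emph{heavy} if $f(cw) > f(w)/2$, and \emph{light} otherwise. The empty string is light by convention. For every substring $w$,
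\begin{equation}
\label{eq:sum}
\sum\nolimits_c f(cw) \le f(w).
\end{equation}
Indeed, for $w = \varepsilon$ both sides equal $n$. For other $w$, shifting by one position maps the occurrences of the strings $cw$ injectively to occurrences of $w$.

Let $L$ be the tree whose nodes are the distinct light substrings. Its root is $\varepsilon$, and the parent of any other node is its longest proper light suffix. Thus, the ancestors of a node are precisely its light suffixes. For $q \in [0..n{-}1]$, let $z_q$ be the longest light suffix of $s[0..q]$.

\begin{lemma}
\label{lem:light}
The tree $L$ has fewer than $2n$ nodes and height at most $\log n$. In $\Oh(n)$ time one can compute $L$, pointers to all nodes $z_q$, and the values $|x|$ and $\loc(x)$ for all nodes $x$ of $L$.
\end{lemma}

\begin{proof}
List the suffixes of a substring in order of increasing length. By~\eqref{eq:sum}, their values of $f$ never increase. These values start at $n$, remain positive, and are at least halved at each non-empty light suffix. Hence, the height of $L$ is at most $\log n$.

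Let $R$ be the compacted trie of the $n$ strings $s[q]s[q{-}1]\cdots s[0]\#$, where $\#$ is a new letter, and label the corresponding leaves by $q$. This is the suffix tree of $s[n{-}1]\cdots s[0]\#$ without the leaf for $\#$. We build it by Lemma~\ref{lem:st}, after replacing each letter $s[p]$ with the index of the child of the root of $T$ that lies above leaf $p$. If we spell a non-empty substring $x$ backwards from the root of $R$, then the leaves below the point reached are the end positions of the occurrences of $x$. So there are $f(x)$ of them, and this count is also correct for $x = \varepsilon$.

Call an edge of $R$ from $y$ to a child $y'$ \emph{light} if its label does not start with $\#$ and $y'$ has at most half as many leaves below it as $y$. Suppose that $cw$ is light. Then $f(cw) < f(w)$, so the reversal of $w$ ends at a node $y$ rather than inside an edge, and the edge that leaves $y$ by $c$ is light. Conversely, the path to the first letter of any light edge spells the reversal of a light substring. Non-empty light substrings are therefore in bijection with light edges, of which there are at most $2n - 2$.

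Under this bijection, the parent of a node of $L$ is the nearest light edge above it, and $z_q$ is the last light edge on the path to leaf $q$. In both cases we take $\varepsilon$ if there is no such edge. So, once the leaves below each node are counted, one traversal of $R$ yields $L$, all lengths $|x|$, and all $z_q$.

It remains to compute the loci. Order the leaves $q$ of $R$ by the lexicographical order of the suffixes $s[q{+}1..n{-}1]$. The empty suffix comes first, and the order of the others is the order of the leaves of $T$. Compute bottom-up the smallest and the largest leaf below each node of $R$. Let $x$ correspond to a light edge $(y,y')$, and let $a$ and $b$ be these two leaves for $y'$. The suffixes of $s$ that start with $x$ are the strings $x\cdot s[q{+}1..n{-}1]$, for the leaves $q$ below $y'$. Therefore, the leftmost and the rightmost leaves below $\loc(x)$ in $T$ are $a - |x| + 1$ and $b - |x| + 1$. One lowest common ancestor query returns $\loc(x)$.
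\end{proof}

\section{Reduction to Light Substrings}
\label{sec:heavy}

Let $v$ be a node of $T$. By~\eqref{eq:sum}, there is at most one letter $c$ for which $c\cdot\str(v)$ is a heavy substring. If there is one, we define the \emph{heavy link} of $v$ as
\[
h(v) = \loc(c\cdot\str(v)).
\]
Otherwise $h(v)$ is undefined. Since $|\str(h(v))| > |\str(v)|$, heavy links form no cycles. Taking $h(v)$ as the parent of $v$ thus gives a forest $F$ on the nodes of $T$.

The central observation is that the link of a node also serves all the strings that end inside the edge above it.

\begin{lemma}
\label{lem:jump}
If $x$ is the longest light suffix of a substring $t$, then $\loc(t)$ is the ancestor of $\loc(x)$ that lies $|t| - |x|$ edges above it in $F$.
\end{lemma}

\begin{proof}
All suffixes of $t$ longer than $x$ are heavy, so it suffices to show that $\loc(cw) = h(\loc(w))$ for every heavy substring $cw$. Put $v = \loc(w)$. The strings $w$ and $\str(v)$ have the same occurrences, and hence so do $cw$ and $c\cdot\str(v)$. (If $w$ is empty, then $w = \str(v)$.) Therefore, $c\cdot\str(v)$ is heavy and has the same locus as $cw$. By definition, this locus is $h(v)$.
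\end{proof}

For example, let $s = banana\$$ and name nodes by their strings. The strings $\varepsilon$, $a$, $na$, $ana$ have $7$, $3$, $2$, $2$ occurrences. So the longest light suffix of $ana$ is $a$, and $\loc(ana)$ is reached by the two links $a \to na \to ana$. The second link also serves the query $an$, whose longest light suffix $n$ has locus $na$.

\begin{lemma}
\label{lem:forest}
The forest $F$ can be built in $\Oh(n)$ time.
\end{lemma}

\begin{proof}
Consider a non-root node $u$ of $T$ with parent $u'$, and write $\str(u) = c\cdot\str(\bar u)$, where $c$ is a letter and $\bar u$ is the target of the suffix link of $u$. The node $\bar u$ is found in $\Oh(1)$ time. If $u$ is leaf $n - 1$, it is the root. Otherwise it is the lowest common ancestor of leaves $a + 1$ and $b + 1$, where $a$ and $b$ are the precomputed leftmost and rightmost leaves below $u$.

We have $h(v) = u$ iff $c\cdot\str(v)$ has locus $u$ and is heavy. Its locus is $u$ iff it is a prefix of $\str(u)$ longer than $\str(u')$, and in that case it has $f(u)$ occurrences. Hence, $h(v) = u$ iff
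\[
v \text{ is an ancestor of } \bar u \text{ in } T, \qquad |\str(v)| \ge |\str(u')|, \qquad f(v) < 2f(u).
\]
As $v$ moves up from $\bar u$, its string gets shorter and $f(v)$ grows, so an inequality that fails once never holds again. For each $u$, we therefore walk up from $\bar u$ and set $h(v) = u$ until an inequality fails or the root has been processed. Every step of a walk, except possibly the last, sets a link. No link is set twice, so all walks together take $\Oh(n)$ time.
\end{proof}

\section{Reduction to Shallow Weighted Ancestors}
\label{sec:shallow}

The light suffixes of $s[p..q]$ are the light suffixes of $s[0..q]$ of length at most $q - p + 1$. The longest of them is thus the deepest ancestor of $z_q$ in $L$ of length at most $q - p + 1$. This is again a weighted ancestor query, but in a tree of logarithmic height, where constant time is known to be possible~\cite[Lem.~11]{GLN}. We include a direct proof. It represents sets of ancestors by bit masks, a standard device for small trees (see, e.g.,~\cite{Ganardi}).

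\begin{lemma}
\label{lem:shallow}
After $\Oh(n)$-time preprocessing of $L$, one can find in $\Oh(1)$ time, for any node $z$ and any $\ell \in [0..n]$, the deepest ancestor $x$ of $z$ with $|x| \le \ell$.
\end{lemma}

\begin{proof}
Number the $m < 2n$ nodes of $L$ in preorder from $0$ to $m - 1$. For the node $x$ with number $i$, put $\key(x) = |x|\cdot m + i$. The keys are distinct and increase along every path from the root, and $|x| \le \ell$ iff $\key(x) < (\ell + 1)m$.

Cut the preorder into blocks of $\lceil\log n\rceil$ nodes, the last one possibly shorter. For a block $B$, let $A$ be the set of all ancestors of its nodes. The descendants of any node form an interval of the preorder, so each node of $A \setminus B$ is an ancestor of the first node of $B$. By the height bound, $|A| \le 2\lceil\log n\rceil$, and we can list $A$ in preorder in $\Oh(\log n)$ time.

For each block we store the structure of Lemma~\ref{lem:fusion} on the keys of $A$, and an array that maps $\rank(\key(x))$ to $x$ for $x \in A$. For each $z \in A$, the block also stores the word
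\[
\mask(z) = \sum_{x \text{ ancestor of } z} 2^{\rank(\key(x))},
\]
which is obtained from the mask of the parent of $z$ by setting one bit. This takes $\Oh(\log n)$ time and space per block, and $\Oh(n)$ in total.

To answer a query, go to the block containing $z$ and compute $r = \rank((\ell + 1)m)$. The set bits of $\mask(z) \bmod 2^r$ represent exactly the ancestors of $z$ of length at most $\ell$, and the root is always one of them. The highest set bit represents the deepest one, which we read from the array.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build the structures of Lemmas~\ref{lem:light}, \ref{lem:forest}, and~\ref{lem:shallow}. Attach the roots of $F$ to a dummy node and preprocess the resulting tree for level ancestor queries. All of this takes $\Oh(n)$ time and space. A query $s[p..q]$ of length $\ell = q - p + 1$ is answered in two steps.
\begin{enumerate}
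\item Find the deepest ancestor $x$ of $z_q$ in $L$ with $|x| \le \ell$.
\item Return the node $\ell - |x|$ edges above the stored node $\loc(x)$ in $F$.
\end{enumerate}
Each step takes $\Oh(1)$ time. The first finds the longest light suffix of $s[p..q]$, so the second returns $\loc(s[p..q])$ by Lemma~\ref{lem:jump}.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

The argument shows why suffix trees avoid the predecessor lower bound. Along a path of $T$, string depths advance by irregular amounts. Along a path of $F$, every edge accounts for one letter of the query, and a query leaves such paths at most $\log n$ times. The only search that remains is among $\Oh(\log n)$ keys. If Lemma~\ref{lem:fusion} is replaced with sorting and binary search, the same structure needs no fusion trees, and has $\Oh(n\log\log n)$ construction time and $\Oh(\log\log n)$ query time.

Belazzougui et al.~\cite{BKPR} also asked for online and compact versions of the data structure. We do not settle either question. In the present approach, an online version would have to maintain $L$ and $F$ while the occurrence counts change, and a compact version would have to represent them in $o(n\log n)$ bits.

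\end{document}
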